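\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\pp}{\partial\bar{\partial}}
\newcommand{\w}{\omega}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\image}{Im}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the holonomy principle for compact K\"ahler manifolds with nonnegative holomorphic sectional curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
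\bigskip

\noindent{\bf Abstract.} S.~Zhang and X.~Zhang proved that, on a compact K\"ahler manifold with nonnegative holomorphic sectional curvature, a pseudo-effective invertible sheaf of holomorphic $p$-forms is flat and parallel, and splits off a truly flat summand of the tangent bundle. We give a short proof that uses only smooth metrics. It rests on an integral identity in which the curvature of the sheaf appears only through its trace. One linear Poisson equation then replaces all the pluripotential theory, and pseudo-effectivity can be weakened to nonnegativity of the degree. We recover projectivity and rational connectedness in the quasi-positive and simply connected cases. The identity also yields these two properties when the pointwise minimum of the holomorphic sectional curvature has positive integral.

\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 53C55, 32Q10, 14M22

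\noindent{\bf Keywords and phrases.} Holomorphic sectional curvature, holonomy, Bochner formula, rational connectedness

\section{Introduction}

Rational connectedness, the property that every pair of points lies on a rational curve, follows from several kinds of positive curvature. We are concerned with the holomorphic sectional curvature of a K\"ahler manifold $(M,\w)$ with curvature tensor $R$, namely
$$H(v)=\frac{R(v,\bar v,v,\bar v)}{|v|^4},\qquad 0\neq v\in T^{1,0}M.$$
The subject starts from a prediction of Yau.

\begin{conjecture}[{\cite[Problem 47]{Yau}}]
Every compact K\"ahler manifold with $H>0$ is projective and rationally connected.
\end{conjecture}

This was proved by Yang (\cite{Yang}). For projective manifolds, Heier and Wong (\cite{HW}) obtained rational connectedness when $H$ is quasi-positive, that is, nonnegative everywhere and positive at one point. Matsumura (\cite{Mat22}) described all projective manifolds with $H\geq0$. The obstruction to rational connectedness comes from the \emph{truly flat} vectors of \cite{HLWZ}, which are the $v\in T^{1,0}_xM$ with
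$$R(v,\bar X,Y,\bar Z)=0\quad\text{for all }X,Y,Z\in T_x^{1,0}M.$$

S.~Zhang and X.~Zhang removed the projectivity assumption by means of a holonomy principle (\cite[Theorem 1.4]{ZZ}), modelled on that of Campana, Demailly and Peternell for Ricci curvature (\cite{CDP}). It is also an essential input to Matsumura's structure theorem for compact K\"ahler manifolds (\cite{Mat25}). Our purpose is to give a short proof of this principle. It is the pseudo-effective case of the following statement.

\begin{theorem}\label{main}
Let $(M,\w)$ be a compact K\"ahler manifold with $H\geq0$, and let $\mF\subset\mO(\Lambda^{p,0}M)$, $1\leq p\leq\dim M$, be an invertible subsheaf. Suppose that $\mF$ is pseudo-effective or, more generally, that $\deg_\w\mF\geq0$. Then:
\begin{itemize}
\item[(1)] $\mF$ is a flat line subbundle of $\Lambda^{p,0}M$, preserved by parallel transport for the Chern connection of $\w$. The restricted holonomy group, and hence the local one, acts trivially on $\mF$.
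\item[(2)] $\mF$ determines a parallel self-adjoint endomorphism $S$ of $T^{1,0}M$. Let $V$ be the sum of its eigenspaces with nonzero eigenvalue and let $W=\ker S$. Then $T^{1,0}M=V\oplus W$ is a parallel orthogonal decomposition, $\rank V=\rank S>0$, and every vector of $V$ is truly flat.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{main} uses only the Ricci identity, Stokes' theorem and the solvability of the Poisson equation. Together with two standard criteria, it gives the other two main results of \cite{ZZ}, Theorems 1.5 and 1.7 there.

\begin{theorem}\label{quasi}
Let $(M,\w)$ be a compact K\"ahler manifold with $H\geq0$. If at some point the only truly flat vector is $0$, for instance if $H$ is quasi-positive, then $M$ is projective and rationally connected.
\end{theorem}

\begin{theorem}\label{sc}
A simply connected compact K\"ahler manifold with $H\geq0$ is projective and rationally connected.
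\end{theorem}

\begin{remark}
We keep the basic device of \cite{ZZ}. If $\psi$ is the squared norm of the inclusion of $\mF$, one splits $\int\psi\Delta\psi$ into two parts. The first is treated by the Bochner formula, and the second by a computation that goes back to Demailly (\cite{Dem}). Each part contains a term involving the curvature $\theta$ of $\mF$. In \cite{ZZ} these two terms are made nonnegative separately. This requires $\theta\geq0$, and hence a singular metric, regularization of plurisubharmonic weights, Bedford--Taylor convergence and integration by parts for currents. The later treatment in \cite{ZZ2} also works with singular metrics and currents.

Our observation is that \emph{the two terms add up to $\psi^2\tr\theta$}. Thus $\tr\theta\geq0$ suffices, and this is achieved by a smooth metric. All the singular analysis disappears. The pointwise algebra also becomes shorter. The identity for the dual Lefschetz operator in \cite[Lemma 3.2]{ZZ} is replaced by the one-line relation \eqref{sum}. The three curvature lemmas from \cite{Roy,Yang,HLWZ} used there are replaced by Lemma \ref{curv}.

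The use of line bundle metrics with constant $\tr\theta$ in Bochner arguments is classical (see \cite{Kob}). Heier and Wong (\cite{HW}) already used pseudo-effectivity through a degree, for the sheaf given by the MRC fibration of a projective manifold, with its quotient metric. Tang (\cite{Tang}) reaches the quasi-positive case of Theorem \ref{quasi} by combining their argument with the untwisted formula of \cite{ZZ}.
\end{remark}

Finally, since $\tr\theta$ can be prescribed up to its integral, the same identity handles curvature of varying sign. Put $\kappa(x)=\min\{H(v):0\neq v\in T^{1,0}_xM\}$. The next theorem answers a question of Fan, Wang, Yang and Yau (\cite[Problem 5.10(1)]{FWYY}), where we read the ``minimal eigenvalue'' of $H$ as $\kappa$.

\begin{theorem}\label{integral}
A compact K\"ahler manifold with $\int_M\kappa\,\w^n>0$ is projective and rationally connected.
\end{theorem}

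Section \ref{pre} fixes notation and collects the elementary facts we need. Section \ref{proof} contains the integral identity and the proofs of Theorems \ref{main}, \ref{quasi} and \ref{sc}. Theorem \ref{integral} is proved in Section \ref{last}, on which nothing else depends.

\section{Preliminaries}\label{pre}

Throughout, $(M,\w)$ is a connected compact K\"ahler manifold of dimension $n$, and functions are integrated against $\w^n/n!$. Components of tensors and of their covariant derivatives refer to a unitary frame $e_1,\dots,e_n$ of $T^{1,0}M$, with dual frame $e^1,\dots,e^n$. Hermitian products are linear in the first argument, and $\Delta f=\sum_i f_{i\bar i}$. In normal coordinates $R_{i\bar jk\bar l}=-\p_i\p_{\bar j}g_{k\bar l}$. The K\"ahler symmetries say that $R_{i\bar jk\bar l}$ is symmetric in $i,k$ and in $j,l$.

\subsection{Pseudo-effective line bundles and degree}
Let $h$ be a smooth Hermitian metric on a holomorphic line bundle $L$. If a local holomorphic frame has squared norm $e^{-\varphi}$, the curvature form of $h$ is
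$$\theta=\im\pp\varphi=\im\sum\theta_{i\bar j}\,e^i\wedge\bar e^j.$$
Put $\tr\theta=\sum_i\theta_{i\bar i}$. Replacing $h$ by $he^{-f}$ adds $\Delta f$ to $\tr\theta$, so $\deg_\w L:=\int_M\tr\theta$ does not depend on $h$. The bundle $L$ is \emph{pseudo-effective} if $\theta+\im\pp f\geq0$ as a current for some real $f\in L^1(M)$.

\begin{lemma}\label{metric}
If $L$ is pseudo-effective, then $\deg_\w L\geq0$. For any $L$, every smooth real function $u$ with $\int_Mu=\deg_\w L$ is the trace of the curvature form of a smooth metric on $L$.
\end{lemma}

\begin{proof}
For the first claim, evaluate the nonnegative distribution $\tr\theta+\Delta f$ on the constant $1$. For the second, $u-\tr\theta$ has integral zero, so $\Delta f=u-\tr\theta$ has a smooth real solution. Take the metric $he^{-f}$.
\end{proof}

\subsection{A criterion for rational connectedness}
The following is not used for Theorem \ref{main}.

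\begin{lemma}\label{crit}
\begin{itemize}
\item[(a)] {\rm(Kodaira, \cite{Kod})} A compact K\"ahler manifold with no nonzero holomorphic $2$-form is projective.
\item[(b)] {\rm(\cite[Criterion 1.1]{CDP})} A projective manifold $M$ is rationally connected if and only if no invertible subsheaf of $\mO(\Lambda^{p,0}M)$, $1\leq p\leq n$, is pseudo-effective.
\end{itemize}
\end{lemma}

A nonzero holomorphic $2$-form generates a trivial, hence pseudo-effective, invertible subsheaf. So a compact K\"ahler manifold satisfying the condition in (b) is both projective and rationally connected.

\subsection{A property of the curvature tensor}
We identify a Hermitian tensor $A_{i\bar j}$ with the self-adjoint endomorphism $A$ of $T^{1,0}_xM$ given by $\langle Ae_i,e_j\rangle=A_{i\bar j}$. On such tensors we have two real symmetric bilinear forms,
$$A\cdot B=\sum A_{i\bar j}B_{j\bar i},\qquad Q(A,B)=\sum R_{i\bar jk\bar l}A_{j\bar i}B_{l\bar k}.$$

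\begin{lemma}\label{curv}
Suppose that $H\geq0$ at $x$ and that $A\geq0$. Then $Q(A,A)\geq0$. If $Q(A,A)=0$, then $Q(A,I)\geq0$, and $R$ vanishes whenever all four arguments come from $\image A$.
\end{lemma}

\begin{proof}
We use Berger's averaging argument (\cite{Ber}). Choose the frame with $Ae_i=a_ie_i$. For $t$ in the unit sphere of $\mathbb C^n$, put $v_t=\sum\sqrt{a_i}\,t_ie_i$. With respect to the invariant probability measure $\mu$, the mean of $t_i\bar t_jt_k\bar t_l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(n(n+1))$. Hence
\begin{equation}\label{average}
Q(A,A)=\sum_{i,k}R_{i\bar ik\bar k}a_ia_k=\frac{n(n+1)}2\int R(v_t,\bar v_t,v_t,\bar v_t)\,d\mu(t),
\end{equation}
which is nonnegative.

Suppose that $Q(A,A)=0$. Then the polynomial $R(v,\bar v,v,\bar v)$ in $v$ and $\bar v$ vanishes on $\image A$. By the K\"ahler symmetries, its coefficients are positive multiples of the components of $R$ on $\image A$, so these vanish. Moreover, for $s>0$ the first assertion gives
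$$0\leq Q(A+sI,A+sI)=2s\,Q(A,I)+s^2Q(I,I).$$
Divide by $s$ and let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}, Theorem \ref{quasi} and Theorem \ref{sc}}\label{proof}

We first prove an identity that holds without any assumption on curvature. Theorem \ref{main} then follows from the vanishing of its terms.

\subsection*{Setting}
Let $\mF\subset\mO(\Lambda^{p,0}M)$ be an invertible subsheaf, and let $h$ be any smooth metric on $\mF$, with curvature form $\theta$. The inclusion is a holomorphic section $\eta\not\equiv0$ of $\Lambda^{p,0}M\otimes\mF^{-1}$, which may have zeros. We write $D$ for the Chern connections defined by $\w$ and $h$.

Let $\e^i$ be exterior multiplication by $e^i$, and let $\iota_i$ be contraction with $e_i$. We normalize the metric on forms so that $\e^i$ and $\iota_i$ are adjoint. Define
$$\psi=|\eta|^2,\qquad S_{i\bar j}=\langle\iota_i\eta,\iota_j\eta\rangle,\qquad T_{i\bar j}=\langle\e^j\eta,\e^i\eta\rangle,\qquad\gamma=\sum_i\e^iD_i\eta.$$
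All of these are smooth and globally defined. We have $S\geq0$ and $\tr S=p\psi$. The relation $\e^j\iota_i+\iota_i\e^j=\delta_{ij}$ gives
\begin{equation}\label{sum}
S+T=\psi I.
\end{equation}
Since $S\geq0$, the quantity $|D\eta|_S^2:=\sum S_{j\bar i}\langle D_i\eta,D_j\eta\rangle$ is nonnegative.

\begin{proposition}\label{identity}
In this setting,
\begin{equation}\label{id}
\int_M\Big(|\p\psi|^2+|D\eta|_S^2+\psi|\gamma|^2+Q(S,S)+\psi^2\tr\theta\Big)=0.
\end{equation}
\end{proposition}

\subsection{Proof of the integral identity \eqref{id}}
Since $D_{\bar j}\eta=0$, the Ricci identity reads
\begin{equation}\label{ricci}
D_{\bar j}D_i\eta=\theta_{i\bar j}\,\eta+\sum_{k,l}R_{i\bar jk\bar l}\,\e^k\iota_l\eta.
\end{equation}

\smallskip\noindent{\bf Step 1. The term with $S$.} Differentiating $\psi_i=\langle D_i\eta,\eta\rangle$ and using \eqref{ricci}, we get the Bochner formula
\begin{equation}\label{bochner}
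\psi_{i\bar j}=\langle D_i\eta,D_j\eta\rangle+\sum_{k,l}R_{i\bar jk\bar l}S_{l\bar k}+\psi\,\theta_{i\bar j}.
\end{equation}
Write $\psi''$ for the Hermitian tensor $(\psi_{i\bar j})$. Contracting with $S$ gives
\begin{equation}\label{Spart}
S\cdot\psi''=|D\eta|_S^2+Q(S,S)+\psi\,S\cdot\theta.
\end{equation}

\smallskip\noindent{\bf Step 2. The term with $T$.} Apply $\e^i$ to \eqref{ricci} and sum over $i$. As $R_{i\bar jk\bar l}$ is symmetric in $i,k$ and $\e^i\e^k$ is skew, the term with $R$ drops out. Thus $D_{\bar j}\gamma=\sum_i\theta_{i\bar j}\e^i\eta$. Using $D_{\bar i}\eta=0$ again, we find
$$\sum_{i,j}D_jD_{\bar i}T_{i\bar j}=\sum_jD_j\langle\e^j\eta,\gamma\rangle=|\gamma|^2+\sum_j\langle\e^j\eta,D_{\bar j}\gamma\rangle=|\gamma|^2+T\cdot\theta.$$
Two integrations by parts now give
\begin{equation}\label{Tpart}
\int_MT\cdot\psi''=\int_M\big(\psi|\gamma|^2+\psi\,T\cdot\theta\big).
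\end{equation}

\smallskip\noindent{\bf Step 3. The sum.} Integrate \eqref{Spart} and add \eqref{Tpart}. By \eqref{sum}, the left sides add up to $\int_M\psi\Delta\psi=-\int_M|\p\psi|^2$. Again by \eqref{sum}, the terms with $\theta$ add up to $\psi\,(S+T)\cdot\theta=\psi^2\tr\theta$. This is \eqref{id}. \qed

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{metric}, we have $\deg_\w\mF\geq0$, and we can choose a smooth $h$ for which $\tr\theta$ is a constant $c\geq0$. By Lemma \ref{curv}, $Q(S,S)\geq0$. So all five terms in \eqref{id} are nonnegative, and each vanishes identically. In particular, $Q(S,S)=0$ and $\psi$ is constant. As $\eta\not\equiv0$, we may rescale $h$ so that $\psi=1$. The trace of \eqref{bochner} is then
$$0=\sum_i|D_i\eta|^2+Q(S,I)+c,$$
and $Q(S,I)\geq0$ by Lemma \ref{curv}. Therefore $D\eta=0$.

We prove (2) first. The endomorphism $S$ is parallel because $\eta$ is, and it is nonzero because $\tr S=p$. It depends only on $\mF$ and $\w$: since $\psi=1$, we have $S_{i\bar j}=\langle\iota_i\xi,\iota_j\xi\rangle$ for any unit $p$-form $\xi$ in the fibre of $\mF$. Thus $V=\image S\neq0$ and $W=\ker S$ are complementary orthogonal parallel subbundles, and the curvature operators preserve each of them. By the K\"ahler symmetries, $R$ therefore vanishes as soon as one unbarred and one barred argument come from different summands. So, in a frame adapted to $V\oplus W$, a nonzero component of $R$ has all its indices in $V$ or all in $W$. Lemma \ref{curv} excludes the first case, since $Q(S,S)=0$. Hence every vector of $V$ is truly flat.

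For (1), note that $\sum_{k,l}R_{i\bar jk\bar l}S_{l\bar k}=\sum_lR(e_i,\bar e_j,Se_l,\bar e_l)=0$ by (2). Then \eqref{bochner} reduces to $\theta=0$, so $(\mF,h)$ is flat. The equations $|\eta|=1$ and $D\eta=0$ say that $\eta$ embeds $\mF$ as a parallel subbundle of $\Lambda^{p,0}M$, on which the induced connection is the Chern connection of $h$. As this connection is flat, parallel transport around any contractible loop is the identity on $\mF$. \qed

\subsection{Proof of Theorem \ref{quasi} and Theorem \ref{sc}}
Suppose that $H\geq0$ and that $M$ is not both projective and rationally connected. By Lemma \ref{crit}, some $\mO(\Lambda^{p,0}M)$ with $p\geq1$ has a pseudo-effective invertible subsheaf. Theorem \ref{main} then gives a nonzero parallel subbundle $V\subset T^{1,0}M$ of truly flat vectors. This contradicts the hypothesis of Theorem \ref{quasi}.

Suppose instead that $M$ is simply connected. The connection on $V$ is flat, so $V$ has a nonzero parallel section $v$. The real $1$-form dual to $v+\bar v$ is parallel and nowhere zero. It is closed, hence equal to $df$ for some function $f$. But $df$ vanishes at a maximum point of $f$. This contradiction proves Theorem \ref{sc}. \qed

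\section{Proof of Theorem \ref{integral}}\label{last}

Call a $p$-form \emph{decomposable} if at each point it is a wedge product of $p$ covectors. We claim that, for $p\geq1$, no invertible subsheaf $\mF\subset\mO(\Lambda^{p,0}M)$ with $\deg_\w\mF\geq0$ is locally generated by decomposable forms.

Suppose that $\mF$ is such a sheaf. For any metric $h$, the tensor $S$ is at each point $\psi$ times an orthogonal projection of rank $p$. Formula \eqref{average} holds whatever the sign of $H$, and it gives
$$Q(S,S)\geq\frac{n(n+1)}2\,\kappa\int|v_t|^4\,d\mu(t)=\frac{p(p+1)}2\,\kappa\,\psi^2.$$
Since $\kappa$ is continuous with positive integral, there is a smooth function $u\leq\frac{p(p+1)}2\kappa$ with $\int_Mu>0$. By Lemma \ref{metric}, we can choose $h$ so that $\tr\theta+u$ is a constant $c$, and integration shows that $c>0$. Now \eqref{id} gives $c\int_M\psi^2\leq0$, contradicting $\eta\not\equiv0$. The claim follows.

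Let $\sigma$ be a nonzero holomorphic $2$-form. As in \cite{NZ}, take the largest $k$ with $\sigma^k\not\equiv0$. Then $\sigma$ has rank at most $2k$ everywhere, so $\sigma^k$ is decomposable. It generates a trivial invertible sheaf, contrary to the claim. Hence $M$ is projective by Lemma \ref{crit}(a).

If $M$ is not rationally connected, its MRC fibration (\cite{Cam,KMM}) is a dominant rational map $f:M\dashrightarrow Y$ to a projective manifold of dimension $p\geq1$. The base $Y$ is not uniruled by \cite{GHS}, so $K_Y$ is pseudo-effective by \cite{BDPP}. The map $f$ is holomorphic outside an algebraic set of codimension at least two. The line bundle $f^*K_Y$, its map to $\Lambda^{p,0}M$ and its plurisubharmonic weights all extend across this set. We obtain a pseudo-effective invertible subsheaf of $\mO(\Lambda^{p,0}M)$. Its local generators are decomposable on a dense set, and hence everywhere by continuity. By Lemma \ref{metric}, this again contradicts the claim. \qed

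\end{document}
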